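# A short proof of the twisted second moment formula for Hecke $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomer, Fouvry, Kowalski, Michel, Milićević and Sawin evaluated the twisted second moment of the $L$-functions $L(f\otimes\chi,s)$, for $\chi$ modulo a prime $q$, with a saving of $q^{-1/144}$. We give a short proof of their theorem in full generality, with the saving $q^{-1/128}$. The off-diagonal terms are controlled by the norm of one Hecke operator and by a fourth moment of Legendre symbols. No Kloosterman sum appears, and we use neither the Voronoi and Kuznetsov formulas, nor the circle method, nor the spectral large sieve.

## 1. The second moment of twisted $L$-functions

### 1.1. General introduction

Mollifiers and resonators yield information on the central values in a family once the twisted moments are known with a power saving. The memoir [1] carries out this programme for the twists of a fixed cusp form by Dirichlet characters of prime modulus. Its main theorem, which drives the applications, is the evaluation of the twisted second moment [1, Th. 1.18, restated as Th. 5.1]. This is the result we reprove.

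### 1.2. The twisted moment estimate

Fix primitive cusp forms $f$ and $g$, possibly equal, of levels $r,r'\geq1$ and trivial central character. Each may be holomorphic or a Maaß form. Let $q\nmid rr'$ be a prime, with $q\geq e^{10}$ as in [1, §5.1], and let $s$ have real part $\sigma$ with $|\sigma-\frac12|\leq1/\log q$. We study the average over primitive characters
$$
\mathcal Q(f,g,s;\ell,\ell')=\frac1{q-2}\sum_{\chi\bmod q}^{*}L(f\otimes\chi,s)\overline{L(g\otimes\chi,s)}\,\chi(\ell)\overline{\chi(\ell')}.
$$

The main term requires some notation. Let $L_\infty(f,\pm,s)$ be the gamma factor of $f\otimes\chi$ for $\chi(-1)=\pm1$. Let $\varepsilon_+(f)$ be the root number of $f$. Put $\varepsilon_-(f)=\varepsilon_+(f)$ if $f$ is holomorphic, and $\varepsilon_-(f)=-\varepsilon_+(f)$ otherwise. Fix $A_0>2$ and set
$$
G(u)=\Bigl(\cos\frac{\pi u}{4A_0}\Bigr)^{-16A_0},\qquad \gamma_\pm(s,u)=L_\infty(f,\pm,s+u)L_\infty(g,\pm,\bar s+u),
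$$
$$
\varepsilon(\pm,s)=\varepsilon_\pm(f)\varepsilon_\pm(g)(q^2r)^{1/2-s}(q^2r')^{1/2-\bar s}\,\frac{\gamma_\pm(1-s,0)}{\gamma_\pm(s,0)},
$$
$$
c_{\pm,s}(m,n)=\frac{\lambda_f(m)\lambda_g(n)}{m^sn^{\bar s}}\cdot\frac1{2\pi i}\int_{(2)}\frac{\gamma_\pm(s,u)}{\gamma_\pm(s,0)}G(u)\Bigl(\frac{q^2\sqrt{rr'}}{mn}\Bigr)^{u}\frac{du}u.\tag{1.1}
$$

**Theorem 1.1.** *For integers $1\leq\ell,\ell'\leq L$ coprime to $q$, and any $\varepsilon>0$, we have*
$$
\mathcal Q(f,g,s;\ell,\ell')=\tfrac12\mathrm{MT}^++\tfrac12\mathrm{MT}^-+O_{f,g,\varepsilon}\bigl(|s|^{O(1)}L^{3/2}q^{-1/128+\varepsilon}\bigr),
$$
*where*
$$
\mathrm{MT}^\pm=\sum_{\ell m=\ell'n}c_{\pm,s}(m,n)+\varepsilon(\pm,s)\sum_{r'\ell'm=r\ell n}c_{\pm,1-s}(m,n).
$$

**Remark 1.2.** In [1] it is also assumed that $(\ell,\ell')=(\ell\ell',rr')=1$. The two diagonals are then $(m,n)=(\ell'k,\ell k)$ and $(m,n)=(\varrho\ell k,\varrho'\ell'k)$ for $k\geq1$, where $\varrho/\varrho'$ is $r/r'$ in lowest terms. These are the two sums in [1, (5.2)].

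We have corrected some normalizations of the printed formula. It has an extra factor $\frac12$, it has $rr'$ for $\sqrt{rr'}$ and once $r$ for $r'$, and it omits the sign of the odd part when exactly one form is holomorphic. As a check, for $f=g$ of level one, $s=\frac12$ and $\ell=\ell'=1$, our main term is asymptotic to $2\zeta(2)^{-1}L(\mathrm{Sym}^2f,1)\log q$, in agreement with [1, Th. 1.17].

### 1.3. Earlier work

The problem is to bound sums of $\lambda_f(m)\lambda_g(n)$ over a congruence modulo $q$, where $m\asymp M$, $n\asymp N$, and $MN$ is at most about $q^2$. The strategy goes back to Young's work on the divisor function [20], and has two parts.

For $1\le N/M<q^{1-\delta}$, the proof in [1] uses the shifted convolution bounds of Blomer [3] and of Blomer and Milićević [6]. These require Jutila's circle method, the Voronoi and Kuznetsov formulas and the spectral large sieve. For $N/M$ near $q$, it uses a bound for bilinear forms in Kloosterman sums, conjectured in [2] and proved by Kowalski, Michel and Sawin [15] with $\ell$-adic cohomology.

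Milićević, Qin and Wu [16] and Pascadi [17] treated general moduli. Blomer and Pascadi [7] then found a much simpler proof of a bilinear bound, through quadratic characters. They obtain the saving $q^{-1/90}$ for the untwisted moment in level one, for all admissible moduli. Theirs is the simplest earlier route that we know. It replaces [15], but still rests on [6]. The argument below replaces both parts.

### 1.4. Sketch of the argument

We write the sum as an average of $A(x/q)B(x/q)$ over $x$ modulo $q$, where $A$ and $B$ are restrictions of bounded automorphic functions to horocycles. We then look at this average in two ways.

First, it is a value of the Hecke operator $T_q$. The norm of $T_q$ and Sobolev's inequality give the bound $q^{\theta-1/2}(N/M)^{1/2}$, where $\theta=7/64$. This has the shape of Young's bound for the divisor function. The point of view comes from Venkatesh [19] and from Blomer and Michel [5], and the realization of weight functions by smooth vectors from Blomer and Harcos [4]. Grimmelt and Merikoski [11] also use skewed boxes in $\mathrm{SL}_2(\mathbf R)$ to avoid Kloosterman sums.

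Second, $A(x/q)$ varies slowly with $x$, while by modularity $B(x/q)$ varies slowly with the inverse of $x$. So the two functions are almost invariant under short progressions in opposite unipotent subgroups of $\mathrm{SL}_2(\mathbf F_q)$, and we show that such functions do not correlate. The use of this group is due to Shkredov [18] and Pascadi [17]. The passage to Legendre symbols and the application of Hölder's inequality are those of Blomer and Pascadi [7].

To their argument we add a shift in the manner of Burgess, together with the count (3.3) that exploits it. This allows progressions of length $q^{1/3+\delta}$. In terms of bilinear forms, that corresponds to lengths up to $q^{2/3-\delta}$, against $q^{7/12-\delta}$ in [7, Th. 1.1]. Because $\theta<1/6$, the wider range overlaps with that of the Hecke bound, and this is why [3] and [6] are no longer needed.

### Outline of the paper

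Section 2 states the standard facts that we quote and constructs the automorphic functions. Section 3 proves the estimate over $\mathbf F_q$, quoting only Weil's bound. Section 4 proves Theorem 1.1. No result of [1] is used.

## 2. Preliminaries

### 2.1. Notation and conventions

We write $e(x)=e^{2\pi ix}$. Implied constants may depend on $f$, $g$, $A_0$ and $\varepsilon$, and $\varepsilon$ may change from line to line. In $\mathrm{SL}_2(\mathbf R)$ we put
$$
\mathbf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \mathbf n^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad \mathbf a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},
$$
so that
$$
\mathbf n(x)\mathbf a(y)=\mathbf a(y)\mathbf n(x/y),\qquad \mathbf n^-(x)\mathbf a(y)=\mathbf a(y)\mathbf n^-(xy).\tag{2.1}
$$
We fix the Haar measure equal to $y^{-2}dx\,dy\,dz$ in the coordinates $\mathbf n(x)\mathbf a(y)\mathbf n^-(z)$. The quotient $\mathcal X_R=\Gamma_0(R)\backslash\mathrm{SL}_2(\mathbf R)$ then has volume $\ll R^{1+\varepsilon}$.

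The norm $\|\cdot\|_{C^j}$ is the largest supremum of a derivative of order at most $j$. On the group, derivatives are taken along a fixed basis of left-invariant vector fields.

### 2.2. Bounds for Hecke operators

The normalized Hecke eigenvalues of a primitive cusp form with trivial central character are real. By Deligne [10] and Kim and Sarnak [14], they satisfy
$$
|\lambda(n)|\leq d(n)n^\theta,\qquad\theta=7/64.\tag{2.2}
$$
We also need the operator form of this bound. For $q\nmid R$ and $\Phi\in L^2(\mathcal X_R)$, let
$$
T_q\Phi(\xi)=\Phi(\mathbf a(q)\xi)+\sum_{x=0}^{q-1}\Phi\bigl(\mathbf n(x/q)\mathbf a(1/q)\xi\bigr).
$$
This operator commutes with right translations, and
$$
\|T_q\Phi\|_2\leq2q^{1/2+\theta}\|\Phi\|_2\qquad\text{if }\int_{\mathcal X_R}\Phi=0.\tag{2.3}
$$
Indeed, the complement of the constants decomposes into cusp forms and unitary Eisenstein series. On these, the eigenvalues of $q^{-1/2}T_q$ are bounded by $2q^\theta$ and by $2$ respectively (see also [9]).

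### 2.3. The approximate functional equation

Let $\chi$ be primitive modulo $q$, with $\chi(-1)=\pm1$. The function $\Lambda(f\otimes\chi,s)=(q^2r)^{s/2}L_\infty(f,\pm,s)L(f\otimes\chi,s)$ is entire, and
$$
\Lambda(f\otimes\chi,s)=\varepsilon_\pm(f)\chi(r)\varepsilon_\chi^2\,\Lambda(f\otimes\bar\chi,1-s),
$$
where $\varepsilon_\chi$ is the normalized Gauß sum (see [13], or [12, Prop. 14.20] for holomorphic forms). The gamma factor is a product of two terms $\Gamma_{\mathbf R}(s+\mu)$ with $\Re\mu\geq-\theta$. Since $\varepsilon_\chi^2\varepsilon_{\bar\chi}^2=1$, the usual contour shift [12, Th. 5.3] gives
$$
\begin{aligned}
L(f\otimes\chi,s)\overline{L(g\otimes\chi,s)}={}&\sum_{m,n\geq1}c_{\pm,s}(m,n)\chi(m)\bar\chi(n)\\&+\varepsilon(\pm,s)\sum_{m,n\geq1}c_{\pm,1-s}(m,n)\bar\chi(r'm)\chi(rn).
\end{aligned}\tag{2.4}
$$
In our range of $s$, and for $0<\Re u\leq2$, Stirling's formula gives
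$$
\varepsilon(\pm,s)\ll|s|,\qquad \frac{\gamma_\pm(s,u)}{\gamma_\pm(s,0)}G(u)\ll|s|^4e^{-|u|}.\tag{2.5}
$$

### 2.4. Smooth sums as automorphic functions

The next lemma is a simple case of the theory of the Kirillov model (compare [4]).

**Lemma 2.1.** *Let $V$ be smooth and supported in $[\frac12,2]$, and fix a sign $\pm$. There is a smooth function $\phi$ on $\mathcal X_r$ such that $\|\phi\|_{C^3}\ll\|V\|_{C^8}$ and*
$$
\phi(\mathbf n(x)\mathbf a(y))=\sum_{m\geq1}\frac{\lambda_f(m)}{\sqrt m}V(my)e(\pm mx)\qquad(x\in\mathbf R,\ y>0).
$$

*Proof.* By complex conjugation, it suffices to treat the sign $+$. The lift $\phi_f$ of $f$ to $\mathcal X_r$ has the expansion
$$
\phi_f(\mathbf n(x)\mathbf a(y))=\sum_{m\neq0}\frac{\lambda_f(|m|)}{\sqrt{|m|}}\mathcal W(my)e(mx).
$$
For $y>0$, the function $\mathcal W(y)$ is $y^{k/2}e^{-2\pi y}$ or $\sqrt y\,K_{it_f}(2\pi y)$, according to the type of $f$. It is non-zero for large $y$, so we can fix $y_0$ such that $\mathcal W(y_0y)\neq0$ on $[\frac12,2]$.

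Let $p$ be the Schwartz function for which $\int p(t)e(ty)\,dt$ equals $V(y)/\mathcal W(y_0y)$ on $[\frac12,2]$ and vanishes elsewhere. Integration by parts gives $p(t)\ll\|V\|_{C^8}(1+|t|)^{-8}$. Define
$$
\phi(\xi)=\int_{\mathbf R}p(t)\,\phi_f\bigl(\xi\,\mathbf n(t)\mathbf a(y_0)\bigr)\,dt.
$$
Since $\mathbf n(x)\mathbf a(y)\mathbf n(t)\mathbf a(y_0)=\mathbf n(x+ty)\mathbf a(yy_0)$, this has the required expansion.

The function $\phi_f$ and its derivatives are cusp forms, and hence bounded [8, §§7–8]. The adjoint action of $\mathbf n(t)$ has entries $O(1+t^2)$. So the translate of $\phi_f$ in the integral has $C^3$-norm $O((1+|t|)^6)$, and the bound for $\phi$ follows. ∎

## 3. Algebraic character sums

Let $\pi$ be the permutation representation of $\mathrm{SL}_2(\mathbf F_q)$ on the functions on $\mathbf P^1(\mathbf F_q)$ with sum zero. The trace of $\pi(\gamma)$ is one less than the number of fixed points of $\gamma$. Counting eigenlines, we find
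$$
\operatorname{tr}\pi(\gamma)=\Bigl(\frac{(\operatorname{tr}\gamma)^2-4}q\Bigr)\quad\text{if }\gamma\neq\pm1,\qquad\operatorname{tr}\pi(\pm1)=q.\tag{3.1}
$$
We shall use Weil's bound [12, Th. 11.23]: if $P\in\mathbf F_q[x]$ is monic and not a square, then $\bigl|\sum_x\bigl(\frac{P(x)}q\bigr)\bigr|\leq(\deg P-1)\sqrt q$.

Fix $c\in\mathbf F_q^\times$ and integers $H,K\geq1$, and put
$$
\tau_h=\begin{pmatrix}1&h\\0&1\end{pmatrix},\quad\tau'_k=\begin{pmatrix}1&0\\ck&1\end{pmatrix},\quad D=\frac1H\sum_{h=1}^H\pi(\tau_h),\quad D'=\frac1K\sum_{k=1}^K\pi(\tau'_k).
$$

**Proposition 3.1.** *If $HK\leq q$, then, uniformly in $c$, the operator norm satisfies*
$$
\|D'^{*}D\|\ll q^\varepsilon\Delta^{1/16},\qquad\text{where}\quad\Delta=\frac1K+\frac q{H^2K}.
$$

*Proof.* We may assume that $\Delta\leq1$, so that $H^2K\geq q$. Note also that $1/H\leq\Delta$.

**Step 1: passing to a trace.** Write $D'D'^*=K^{-1}+\Theta$, where
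$$
\Theta=\sum_{0<|k|<K}\frac{K-|k|}{K^2}\pi(\tau'_k)
$$
is self-adjoint. Then $\|D'^*D\|^2\leq K^{-1}+\|D^*\Theta D\|$, and $\|D^*\Theta D\|^2\leq\operatorname{tr}(\Theta DD^*\Theta DD^*)$. Expanding this trace, we get
$$
\|D'^*D\|^4\ll\frac1{K^2}+\frac1{H^3K^2}\sum_{k_1,k_2,h,i}\Bigl|\sum_{j=1}^H\operatorname{tr}\pi\bigl(\tau'_{k_1}\tau_h\tau'_{k_2}\tau_{i-j}\bigr)\Bigr|,\tag{3.2}
$$
where $0<|k_1|,|k_2|<K$, $|h|<H$ and $1\leq i\leq H$. With
$$
X=k_1+k_2+chk_1k_2\in\mathbf F_q,\qquad Y=h(k_1+k_2)\in\mathbf Z,
$$
we have
$$
\tau'_{k_1}\tau_h\tau'_{k_2}=\begin{pmatrix}1+chk_2&h\\cX&1+chk_1\end{pmatrix}.
$$
Hence the matrix in (3.2) has trace $t=2+c(Y+X(i-j))$.

**Step 2: the degenerate terms.** If that matrix is $\pm1$, then modulo $q$ we have
$$
1+chk_2\equiv\pm1,\qquad X\equiv k_2\pm k_1\equiv0,\qquad h\equiv\pm(j-i).
$$
So $k_2$ and $i$ leave $O(1)$ choices for the other variables. These terms contribute $\ll qHK/(H^3K^2)\leq\Delta$ to (3.2).

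There are $O(H(K^2+HK))$ quadruples $(k_1,k_2,h,i)$ with $XY\equiv0$, because $X\equiv0$ determines $h$ modulo $q$ from $k_1$ and $k_2$. Their remaining terms are bounded by $1$, by (3.1), and contribute $\ll1/H+1/K\ll\Delta$.

**Step 3: counting coincidences.** For a quadruple with $XY\not\equiv0$, we have
$$
t^2-4=(cX)^2(x-j)(y-j),\qquad x=i+\frac YX,\quad y=x+\frac4{cX}.
$$
Let $\nu(x,y)$ be the number of such quadruples giving $(x,y)\in\mathbf F_q^2$. Clearly $\sum\nu\ll H^2K^2$. We claim that
$$
\sum_{x,y}\nu(x,y)^2\ll q^{-1+\varepsilon}H^4K^3.\tag{3.3}
$$

Suppose that two quadruples, the second marked by primes, give the same pair. Put $d=i-i'$. Then $X'\equiv X$ and $Y'\equiv Y+dX$, whence
$$
c\cdot dhk_1k_2\equiv Y'-Y-d(k_1+k_2)\pmod q.
$$
The right side is an integer of absolute value at most $6HK$. So the integer $dhk_1k_2$ lies in one of $O(HK)$ fixed residue classes. Its absolute value is at most $H^2K^2$, and $H^2K^2\geq q$, so it takes $O(H^3K^3/q)$ values.

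For $d\neq0$ this integer is non-zero, and the divisor bound leaves $O(q^{-1+\varepsilon}H^3K^3)$ choices for $(d,h,k_1,k_2)$. For $d=0$ there are $O(HK^2)$ choices, which is within the same bound. There are $H$ choices for $i$.

These data determine $i'$, and they determine $X'$ and $Y'$ modulo $q$. Since $0<|Y'|\leq2q$, there are $O(q^\varepsilon)$ choices for its factors $h'$ and $k_1'+k_2'$. Then $X'$ determines $k_1'k_2'$ modulo $q$, which leaves $O(1)$ choices for $k_1'$ and $k_2'$. This proves (3.3).

**Step 4: Hölder's inequality.** Let $S(x,y)=\sum_{j=1}^H\bigl(\frac{(x-j)(y-j)}q\bigr)$. Then
$$
\sum_{x,y}|S(x,y)|^4=\sum_{j_1,\dots,j_4}\Bigl(\sum_x\Bigl(\frac{(x-j_1)\cdots(x-j_4)}q\Bigr)\Bigr)^2\ll q^2H^2+qH^4,
$$
since Weil's bound applies unless $j_1,\dots,j_4$ are equal in pairs. By (3.1), the quadruples of Step 3 contribute $\Sigma=H^{-3}K^{-2}\sum\nu|S|$ to (3.2), and
$$
\Sigma^4\leq\frac{(\sum\nu)^2(\sum\nu^2)(\sum|S|^4)}{H^{12}K^8}\ll q^\varepsilon\,\frac{H^4K^4\cdot H^4K^3\cdot(qH^2+H^4)}{H^{12}K^8}=q^\varepsilon\Delta.
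$$
Altogether, $\|D'^*D\|^4\ll q^\varepsilon\Delta^{1/4}$. ∎

## 4. Computation of the twisted second moment

### 4.1. The off-diagonal sums

Let $M,N\geq1$ and $Z=1+MN/q^2$. Let $V_1,V_2$ be smooth and supported in $[\frac12,2]$, with $\|V_i\|_{C^8}\leq1$. Put
$$
\alpha_m=\frac{\lambda_f(m)}{\sqrt m}V_1\Bigl(\frac mM\Bigr),\qquad\beta_n=\frac{\lambda_g(n)}{\sqrt n}V_2\Bigl(\frac nN\Bigr).
$$
For integers $a,b$ coprime to $q$, of either sign, with $|a|,|b|\leq L$, define
$$
E=E(a,b)=\sum_{\substack{am+bn\equiv0\ (\mathrm{mod}\ q)\\ am+bn\neq0}}\alpha_m\beta_n.
$$

**Theorem 4.1.** *We have $E\ll ZL^{3/2}q^{-1/128+\varepsilon}$.*

Apply Lemma 2.1 to $(f,V_1)$ with the sign of $a$, and to $(g,V_2)$ with the sign of $b$. Call the resulting functions $\phi$ and $\psi$, and put
$$
A(x)=\phi(\mathbf n(x)\mathbf a(1/M)),\qquad B(x)=\psi(\mathbf n(x)\mathbf a(1/N)),
$$
$$
F(x)=A(|a|x)B(|b|x)=\sum_{m,n}\alpha_m\beta_n\,e((am+bn)x).
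$$
All three functions are $O(1)$, and
$$
E=\frac1q\sum_{x\bmod q}F\Bigl(\frac xq\Bigr)-\int_0^1F(x)\,dx.\tag{4.1}
$$
In particular $E\ll1$. The diagonal sum $\sum_{am+bn=0}\alpha_m\beta_n$, which is the integral, is also $O(1)$.

### 4.2. Isolating the main term

We first deduce Theorem 1.1 from Theorem 4.1. Let $a,b>0$. For $q\nmid mn$, orthogonality gives
$$
\sum^{*}_{\chi(-1)=\pm1}\chi(am)\bar\chi(bn)=\frac{q-1}2\bigl(\delta_{am\equiv bn}\pm\delta_{am\equiv-bn}\bigr)-\frac{1\pm1}2.
$$
We multiply by $\alpha_m\beta_n/(q-2)$ and sum. The last term contributes $O(1/q)$, since
$$
\sum_{q\nmid m}\alpha_m=A(0)-\frac1q\sum_{x\bmod q}A(x/q)\ll1,
$$
and likewise for $\beta_n$.

In the other terms, dropping the condition $q\nmid mn$ adds only pairs with $q\mid m$ and $q\mid n$. There are $O(Z)$ of these, and each is $O(q^{-3/4})$ by (2.2). Theorem 4.1, applied to $E(a,-b)$ and $E(a,b)$, now gives
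$$
\frac1{q-2}\sum^{*}_{\chi(-1)=\pm1}\sum_{m,n}\alpha_m\beta_n\chi(am)\bar\chi(bn)=\frac12\sum_{am=bn}\alpha_m\beta_n+O\bigl(ZL^{3/2}q^{-1/128+\varepsilon}\bigr).\tag{4.2}
$$

Fix a smooth $V$ supported in $[\frac12,2]$ such that $\sum_MV(x/M)=1$ for $x\geq1$, where $M$ runs over $1,2,4,\dots$ By (1.1), the product $c_{\pm,s}(m,n)V(m/M)V(n/N)$ is an integral over $u$ of multiples of $\alpha_m\beta_n$, formed with
$$
V_1(y)=V(y)y^{1/2-s-u},\qquad V_2(y)=V(y)y^{1/2-\bar s-u}.
$$
These weights have $C^8$-norm $O((|s|+|u|)^8)$. By (2.5), and since $q^{\sigma-1/2}\asymp1$, the multiplier is
$$
\ll|s|^4\,\frac{e^{-|u|}}{|u|}\Bigl(\frac{q^2}{MN}\Bigr)^{\Re u+\sigma-1/2}.
$$

We integrate on $\Re u=1/\log q$ if $MN\leq q^2$, and on $\Re u=2$ otherwise. In both cases the last factor is $O(Z^{-3/2})$, and $\sum_{M,N}Z^{-1/2}\ll(\log q)^2$. Therefore (4.2) remains true with $c_{\pm,s}(m,n)$ in place of $\alpha_m\beta_n$ and $|s|^{O(1)}$ in place of $Z$.

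We apply this to the first sum in (2.4) with $(a,b)=(\ell,\ell')$. In the second sum we replace $\chi$ by $\bar\chi$, and apply it at $1-s$ with $(a,b)=(r'\ell',r\ell)$. Adding the two parities gives Theorem 1.1.

### 4.3. The trivial bound

It remains to prove Theorem 4.1. By symmetry, we assume that $M\leq N$. Since $E\ll1$, we may assume that $q$ is large and that $L,Z\leq q^{1/10}$. We may also assume that $4LN\geq q$, for otherwise the sum $E$ is empty.

The sum then has $\ll M(1+N/q)\ll LMN/q$ terms, so (2.2) gives
$$
E\ll L(MN)^{1/2+\theta}q^{-1+\varepsilon}.\tag{4.3}
$$

### 4.4. The Hecke operator bound

**Proposition 4.2.** *We have $E\ll ZL^{3/2}q^{\theta-1/2+\varepsilon}(N/M)^{1/2}$.*

*Proof.* Put $y_1=q/(|a|M)$, $y_2=q/(|b|N)$ and $R=rr'|ab|$, which is coprime to $q$. The function
$$
\Phi(\xi)=\phi\bigl(\mathbf a(|a|)\,\xi\,\mathbf a(y_1)\bigr)\,\psi\bigl(\mathbf a(|b|)\,\xi\,\mathbf a(y_2)\bigr)
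$$
is bounded and left-invariant under $\Gamma_0(R)$. It satisfies $\Phi(\mathbf n(x)\mathbf a(1/q))=F(x)$, so that
$$
T_q\Phi(\mathbf n(t))=\sum_{x=0}^{q-1}F\Bigl(\frac{x+t}q\Bigr)+O(1).
$$
Let $\Phi_0$ be $\Phi$ minus its mean value on $\mathcal X_R$, and let $\Psi=T_q\Phi_0$. Since $\Psi$ differs from $T_q\Phi$ by a constant, (4.1) gives
$$
qE=\Psi(\mathbf n(0))-\int_0^1\Psi(\mathbf n(t))\,dt+O(1).\tag{4.4}
$$

We bound $\Psi$ pointwise by using a box on which it varies slowly. Put $P=4LN/q$ and $P'=1+q/M$. Then $P,P'\geq1$, and both $y_1$ and $y_2$ lie in $[1/P,P']$. For $w\in[0,1]^3$, let
$$
\kappa(w)=\mathbf n(w_1/P)\,\mathbf a(e^{w_2})\,\mathbf n^-(w_3/P').
$$
By (2.1),
$$
\kappa(w)\mathbf a(y_i)=\mathbf a(y_i)\,\mathbf n\Bigl(\frac{w_1}{Py_i}\Bigr)\mathbf a(e^{w_2})\,\mathbf n^-\Bigl(\frac{y_iw_3}{P'}\Bigr),
$$
and the coefficients of $w_1$ and $w_3$ on the right are at most $1$. The $C^3$ bounds for $\phi$ and $\psi$ therefore give
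$$
\partial_w^{\,j}\,\Phi_0(\xi\kappa(w))\ll1\qquad(j\in\{0,1\}^3),
$$
uniformly in $\xi$ and $w$.

As a function of $\xi\in\mathcal X_R$, this derivative has mean zero, and its image under $T_q$ is $\partial_w^{\,j}\Psi(\xi\kappa(w))$. We apply (2.3) to it. We also use the elementary inequality $\max|U|^2\ll\sum_{j\in\{0,1\}^3}\int|\partial^jU|^2$ for smooth $U$ on the unit cube. Together they give
$$
\int_{\mathcal X_R}\max_w|\Psi(\xi\kappa(w))|^2\,d\xi\ll q^{1+2\theta}R^{1+\varepsilon}.
$$

Let $0\leq t\leq1$. The integrand is at least $|\Psi(\mathbf n(t))|^2$ on the set $\{\mathbf n(t)\kappa(w)^{-1}:w\in[0,1]^3\}$, which has Haar measure $\asymp1/(PP')$. This set lies in a fixed compact subset of $\mathrm{SL}_2(\mathbf R)$. Since $\Gamma_0(R)\subset\mathrm{SL}_2(\mathbf Z)$, its projection to $\mathcal X_R$ has fibres of absolutely bounded size. Hence
$$
\Psi(\mathbf n(t))\ll q^{1/2+\theta+\varepsilon}(RPP')^{1/2}.
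$$
Finally, $R\ll L^2$, and $M\leq qZ^{1/2}$ gives $PP'\ll LZ^{1/2}N/M$. The result follows from (4.4). ∎

### 4.5. The character sum bound

**Proposition 4.3.** *Suppose that $2M<q$ and $N>4LM$. For integers $H,K\geq1$ with $HK\leq q$, and $\Delta$ as in Proposition 3.1, we have*
$$
E\ll\frac{HM}q+\frac{Kq}N+q^\varepsilon\Delta^{1/16}.
$$

*Proof.* The function $B^*(z)=\psi\bigl(\mathbf n^-(r'z)\mathbf a(q^2/N)\bigr)$ is bounded and has period $1$. By (2.1), the derivatives of $A$ and $B^*$ are $O(M)$ and $O(q^2/N)$ respectively.

If $x,z,v$ are integers with $r'xz-qv=1$, then
$$
\mathbf n(x/q)\,\mathbf a(1/N)=\begin{pmatrix}-v&x\\-r'z&q\end{pmatrix}\mathbf n^-(r'z/q)\,\mathbf a(q^2/N),
$$
and the integral matrix lies in $\Gamma_0(r')$. Thus
$$
B(x/q)=B^*(z/q)\qquad\text{whenever }r'xz\equiv1\pmod q.\tag{4.5}
$$

Take $c=r'|b|\,|a|^{-1}\in\mathbf F_q^\times$. Define two bounded functions on $\mathbf P^1(\mathbf F_q)$ by
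$$
\mathcal A(x)=A(x/q)\quad(x\neq\infty),\qquad\mathcal A(\infty)=0,
$$
$$
\mathcal B(x)=B^*\bigl((cx)^{-1}/q\bigr)\quad(x\neq0),\qquad\mathcal B(0)=B(0).
$$
Here inverses are taken modulo $q$, and $\infty^{-1}=0$.

Since $N>4LM$, the integral in (4.1) vanishes. A change of variable and (4.5) then give $qE=\sum_x\mathcal A(x)\mathcal B(x)$. Since $2M<q$, we have $\sum_x\mathcal A(x)=q\sum_{q\mid m}\alpha_m=0$, so $\mathcal A$ lies in the space of $\pi$.

The map $\tau_h$ fixes $\infty$ and adds $h$ to $x$. The map $\tau'_k$ fixes $0$ and adds $k$ to $(cx)^{-1}$. Let $D$ and $D'$ act on all functions on $\mathbf P^1(\mathbf F_q)$ by the same averages as before. The derivative bounds give, pointwise,
$$
D\mathcal A=\mathcal A+O(HM/q),\qquad D'\overline{\mathcal B}=\overline{\mathcal B}+O(Kq/N).
$$
All four functions are bounded, so
$$
E=\frac1q\bigl\langle D'^*D\mathcal A,\overline{\mathcal B}\bigr\rangle+O\Bigl(\frac{HM}q+\frac{Kq}N\Bigr).
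$$
As $\|\mathcal A\|_2\|\mathcal B\|_2\ll q$, Proposition 3.1 completes the proof. ∎

### 4.6. Optimization

**Case 1: $N/M\leq q^{49/64}$.** Proposition 4.2 suffices, because $\frac7{64}-\frac12+\frac{49}{128}=-\frac1{128}$.

**Case 2: $N/M>q^{49/64}$ and $N\leq q^{7/6}$.** Here $MN\leq q^{19/12}$, and (4.3) gives $E\ll Lq^{-9/256+\varepsilon}$.

**Case 3: $N/M>q^{49/64}$ and $N>q^{7/6}$.** Here $M\leq Z^{1/2}q^{79/128}$. As $L,Z\leq q^{1/10}$, the hypotheses of Proposition 4.3 hold. We choose
$$
K=\bigl\lfloor\min(q^{3/8},Nq^{-129/128})\bigr\rfloor,\qquad H=\lfloor q^{3/4}/K\rfloor.
$$
Then $K\gg q^{1/8}$ and $H^2K\gg q^{9/8}$, so $\Delta^{1/16}\ll q^{-1/128}$. Moreover $Kq/N\leq q^{-1/128}$, and
$$
\frac{HM}q\ll\frac M{q^{5/8}}+q^{97/128}\frac MN\ll Zq^{-1/128}.
$$

This proves Theorem 4.1, and with it Theorem 1.1. ∎

**Remark 4.4.** One more case yields the exponent $1/90$ of [7] in Theorem 1.1. If $H^3\geq q$, Weil's bound gives $\sum|S|^6\ll qH^6$ in Step 4 of Section 3. Hölder's inequality then gives
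$$
\Sigma^6\leq H^{-18}K^{-12}\Bigl(\sum\nu\Bigr)^4\Bigl(\sum\nu^2\Bigr)\Bigl(\sum|S|^6\Bigr)\ll q^\varepsilon/K.
$$
So in this range $\Delta^{1/16}$ may be replaced by $K^{-1/24}+\Delta^{1/4}$.

Put $\omega=q^{1/90}$, and separate the three cases at $N/M=\omega^{68}$ and $N=\omega^{107}$. The first two save $\omega$, since $34-90\cdot\frac{25}{64}<-1$ and $146\cdot\frac{39}{64}-90<-1$. In the third, take $K=\lfloor\min(\omega^{33},N\omega^{-91})\rfloor$ and $H=\lfloor\omega^{66}/K\rfloor$. Then $K\gg\omega^{16}$, $H\gg\omega^{33}$ and $HM/q+Kq/N\ll Z/\omega$. If $K\leq\omega^{26}$, then $\Delta^{1/16}\ll1/\omega$. Otherwise $\Delta\ll\omega^{-9}$, and $K^{-1/24}+\Delta^{1/4}\ll1/\omega$.
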